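# An elementary proof of global bifurcation and film rupture for thermocapillary thin films

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruell, Hilder and Jansen proved that periodic steady states of a thermocapillary thin-film equation form a global bifurcation curve leading from the flat film to a ruptured film. We give a short proof that uses no bifurcation theorem. We prescribe the minimum height and solve two monotone scalar equations, one for the period and one for the mass. The proof also gives uniqueness, explicit bounds, and strong convergence of the whole branch to a single ruptured state.

## 1. Introduction

Fix $g>0$ and a wave number $k>0$, and consider

$$
\partial_t h+\partial_x J=0,\qquad J=h^3(\partial_x^3h-g\,\partial_xh)+M\frac{h^2}{(1+h)^2}\,\partial_xh. \tag{1}
$$

Put

$$
L=\frac{\pi}{k},\qquad M_c=4(g+k^2),\qquad q(h)=\frac1{h(1+h)^2},\qquad \omega(h)=\frac1{1+h}+\log\frac h{1+h},
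$$

so that $\omega'=q$. Periodic function spaces refer to the period $2L$, and $\langle f\rangle$ is the mean of $f$ over a period.

A *profile* is a smooth, positive, even, $2L$-periodic steady state of (1). Its flux $J$ is constant and odd, hence zero. So the equation for profiles is

$$
h'''=\bigl(g-Mq(h)\bigr)h'. \tag{2}
$$

When $\langle h\rangle=1$, this is equivalent to

$$
h''=g(h-1)-M\bigl(\omega(h)-\langle\omega(h)\rangle\bigr). \tag{3}
$$

This is the bifurcation equation of [1]. Its positive $H^2_{\rm per}$ solutions are smooth, by repeated differentiation. The *trivial curve* is $\{(1,M):M\in\mathbb R\}$.

### Previous results

The main theorem of Bruell, Hilder and Jansen [1, Theorem 1.2] says the following. A subcritical pitchfork bifurcation occurs at $(1,M_c)$, and the local branch extends to a global curve of profiles of mean 1. This curve is bounded in $W^{2,p}_{\rm per}$ for all $p<\infty$ and does not return to the trivial curve. The infimum of $\min h$ along it is $0$. They also obtain a weak steady state with film rupture as the limit of a subsequence [1, Theorem 1.5].

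Their proof occupies Sections 2–5 of [1]. It combines the Crandall–Rabinowitz theorem, analytic global bifurcation theory and its version for cones, a phase-plane classification, period estimates as $M\to\infty$, and several a priori bounds obtained by contradiction. I know of no other proof. Böhmer, Hilder and Jansen [2] extend the bifurcation approach to two dimensions, where rupture is conditional on a bound for $M$.

### The result

**Theorem.** *There is a curve $s\mapsto(h_s,M(s))$, $-1<s<1$, of profiles of mean 1. It is $C^1$ in $H^2_{\rm per}\times\mathbb R$, analytic for $s\neq0$, and has the following properties.*

**(a) Global branch.** *We have $(h_0,M(0))=(1,M_c)$, $h_{-s}=h_s(\cdot+L)$ and $M(-s)=M(s)$. For $s>0$, $h_s$ is strictly decreasing on $[0,L]$. Moreover*
$$\min h_s=1-|s|.$$
*In particular, the curve never returns to the trivial curve, and $\inf_s\min h_s=0$.*

**(b) Uniqueness.** *Every nonconstant profile of mean 1 that is monotone on $[0,L]$, for any $M\in\mathbb R$, lies on the curve.*

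**(c) Subcritical pitchfork.** *Near $(1,M_c)$, every nonconstant profile of mean 1 lies on the curve. As $s\to0$,*
$$
h_s=1+s\cos kx+O(s^2)\ \text{ in }H^2_{\rm per},\qquad M(s)=M_c-\frac{(g+k^2)(8g+41k^2)}{12k^2}\,s^2+O(|s|^3).
$$

**(d) Bounds.** *For $0\le s<1$, with $C=C(g,k)$,*
$$
\cos^2\tfrac{kx}2\le h_s(x)\le2,\qquad g<M(s)\le18(g+k^2),\qquad |h_s''(x)|\le C\bigl(1+\bigl|\log\cos^2\tfrac{kx}2\bigr|\bigr).
$$
*Hence the whole curve is bounded in $W^{2,p}_{\rm per}\times\mathbb R$ for $1\le p<\infty$.*

**(e) Rupture.** *As $s\to1$, the curve converges in $W^{2,p}_{\rm per}\times\mathbb R$, for $1\le p<\infty$, to a pair $(h_\infty,M_\infty)$ with*
$$g\le M_\infty\le3(g+k^2).$$
*The function $h_\infty$ is even, has mean 1, decreases strictly on $[0,L]$, and vanishes exactly at the odd multiples of $L$. Elsewhere it is smooth and has zero flux. Its second derivative is unbounded.*

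After the reparametrisation $s=\tanh t$, $t\in\mathbb R$, parts (a), (c) and (d) give all of [1, Theorem 1.2].

Part (e) gives [1, Theorem 1.5]. Indeed, a weak steady state is defined there as a function $h\in H^1_{\rm loc}$ with $h'''\in L^2_{\rm loc}(\{h>0\})$, $J\in L^2_{\rm loc}$, and $\int_{\{h>0\}}J\varphi'=0$ for all compactly supported $\varphi\in H^1$. These conditions hold for $h_\infty$, whose flux extends continuously by zero.

### What is new

The main contribution is the proof. The global part rests on one comparison lemma, which follows from Rolle's theorem. Since the minimum height is the parameter, there are no global alternatives to exclude. No result of [1] is used.

The parametrisation by the minimum, the uniqueness, the explicit bounds and the strong convergence of the whole branch also go beyond [1]. In addition, (e) shows that the branch ends below the instability threshold $4g$ of the flat film whenever $3k^2<g$. This behaviour was observed numerically and left open in [1, Remark 1.3]. Section 6 shows that some restriction on $k$ is necessary.

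Several ingredients are classical. Time maps are a standard tool for global bifurcation diagrams [3]. Period and mass integrals were used together in [4, 5]. Laugesen and Pugh [6] parametrise rescaled steady states of power-law thin-film equations by their minimum. The last step of our lemma is the usual single-crossing inequality, and identity (6) is a case of the Hermite–Genocchi formula.

## 2. The comparison lemma

Let $h$ be a nonconstant, even, $2L$-periodic $C^1$ function that is nonincreasing on $[0,L]$. Suppose that $h$ is a smooth positive solution of (2) on $(-L,L)$. We allow $h(L)=0$. Write

$$
h=a+\lambda y,\qquad a=h(L)\ge0,\qquad \lambda=h(0)-h(L)>0,
$$

so that $y$ goes from $1$ to $0$ on $[0,L]$.

By (2), $h'$ is a nonzero solution of a linear second-order equation, so its zeros in $(-L,L)$ are simple. Hence $y'<0$ on $(0,L)$. Integrate (2), multiply by $y'$ and integrate again. Since $y'(0)=y'(L)=0$, we get $(y')^2=P(y)$, where $P\in C[0,1]$ is determined by

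$$
P''(y)=2g-2Mq(a+\lambda y)\quad(0<y<1),\qquad P(0)=P(1)=0. \tag{4}
$$

The substitution $dx=-dy/\sqrt P$ gives

$$
P>0\ \text{ on }(0,1),\qquad \int_0^1\frac{dy}{\sqrt{P(y)}}=L, \tag{5}
$$

and

$$
\langle h\rangle=a+\lambda Y,\qquad\text{where}\quad Y:=\frac1L\int_0^1\frac{y\,dy}{\sqrt{P(y)}}.
$$

The triple $(a,\lambda,M)$ determines $h$, through $x=\int_{y(x)}^1P^{-1/2}$ on $[0,L]$.

Call any triple $(a,\lambda,M)$ with $a,\lambda\ge0$ and $a+\lambda>0$ *admissible* if (4) has a solution satisfying (5). Admissibility forces $M>0$, since otherwise $P$ would be convex.

**Lemma.** *Let $(a,\lambda_1,M_1)$ and $(a,\lambda_2,M_2)$ be admissible. If $\lambda_1=\lambda_2$, then $M_1=M_2$. If $\lambda_1<\lambda_2$, then $Y_1<Y_2$. Consequently, for each $a\ge0$, at most one admissible triple satisfies $a+\lambda Y=1$.*

*Proof.* The difference $E=P_2-P_1$ vanishes at $0$ and $1$. By (5) it also vanishes at some $y_0\in(0,1)$. By Rolle's theorem, $E'$ has zeros $y_-\in(0,y_0)$ and $y_+\in(y_0,1)$, and $E''$ has a zero between them. Now

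$$
E''=2q(a+\lambda_2y)\,\bigl(M_1\rho(y)-M_2\bigr),\qquad
\rho(y)=\frac{a+\lambda_2y}{a+\lambda_1y}\left(\frac{1+a+\lambda_2y}{1+a+\lambda_1y}\right)^{2}.
$$

If $\lambda_1=\lambda_2$, then $\rho=1$, and the zero of $E''$ gives $M_1=M_2$.

If $\lambda_1<\lambda_2$, then $\rho$ is strictly increasing, because

$$
\frac{d}{dy}\,\frac{c+\lambda_2y}{c+\lambda_1y}=\frac{c(\lambda_2-\lambda_1)}{(c+\lambda_1y)^2}.
$$

So $E''$ is negative before its zero and positive after it. Therefore $E'$ has signs $+,-,+$ on the three intervals cut out by $y_\pm$. It follows that $P_2>P_1$ on $(0,y_0)$ and $P_2<P_1$ on $(y_0,1)$. By (5),

$$
L(Y_2-Y_1)=\int_0^1(y-y_0)\bigl(P_2^{-1/2}-P_1^{-1/2}\bigr)\,dy>0. \qquad\blacksquare
$$

## 3. The curve: proof of (a) and (b)

Let $a>0$ and $\lambda>-a$. Negative $\lambda$ are allowed here so that $\lambda=0$ is an interior point of the parameter set.

**Step 1: solving (4).** If $f\in C^2[0,1]$ vanishes at both endpoints and $0<y<1$, then

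$$
\int_0^1\!\!\int_0^{1-\sigma}f''(\sigma y+\tau)\,d\tau\,d\sigma
=\int_0^1\bigl[f'(1-\sigma(1-y))-f'(\sigma y)\bigr]d\sigma
=-\frac{f(y)}{y(1-y)}. \tag{6}
$$

Hence the solution of (4) is

$$
P(y)=y(1-y)\bigl(MD(y)-g\bigr),\qquad
D(y)=2\int_0^1\!\!\int_0^{1-\sigma}q\bigl(a+\lambda(\sigma y+\tau)\bigr)\,d\tau\,d\sigma .
$$

The function $D$ is positive and analytic in $(a,\lambda,y)$, up to and including $y=0,1$.

**Step 2: the period determines $M$.** Put $R(\theta)=MD(\cos^2\frac\theta2)-g$. This function is positive when $M>g/\min_{[0,1]}D$. For such $M$, the substitution $y=\cos^2\frac\theta2$ turns (5) into

$$
\int_0^\pi\frac{d\theta}{\sqrt{R(\theta)}}=L. \tag{7}
$$

The left side has negative $M$-derivative and tends to $0$ as $M\to\infty$. It tends to $\infty$ as $M\downarrow g/\min D$, by monotone convergence. Indeed, the limiting $R$ is smooth and nonnegative on $\mathbb R$ and has a zero $\theta_0\in[0,\pi]$, so it is $O((\theta-\theta_0)^2)$.

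Thus (7) has exactly one solution $M>g/\min D$. It is analytic in $(a,\lambda)$ by the implicit function theorem.

With this $M$, define

$$
\theta'=\sqrt{R(\theta)},\quad\theta(0)=0,\qquad y=\cos^2\tfrac\theta2,\qquad h=a+\lambda y. \tag{8}
$$

Since $R$ is even and $2\pi$-periodic, $\theta$ is odd, and (7) gives $\theta(L)=\pi$ and $\theta(x+2L)=\theta(x)+2\pi$. Also $(y')^2=y(1-y)R=P(y)$. The zeros of $y'$ are isolated, so $y''=\frac12P'(y)$ and $y'''=\frac12P''(y)y'$. Therefore $h$ solves (2). It is a profile, and it is analytic in $(a,\lambda,x)$.

At $\lambda=0$ the function $R$ is constant, so

$$
R=k^2,\qquad M=\frac{g+k^2}{q(a)},\qquad y=\cos^2\tfrac{kx}2,\qquad Y=\tfrac12. \tag{9}
$$

**Step 3: the mass determines $\lambda$.** For $\lambda\ge0$ the triples from Step 2 are admissible. By the Lemma, $Y=\langle y\rangle$ increases with $\lambda$. Hence $\frac12\le Y\le1$ and

$$
\partial_\lambda\langle h\rangle=Y+\lambda\,\partial_\lambda Y\ge\tfrac12\qquad(\lambda\ge0).
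$$

Take $a=1-s$ with $0\le s<1$. Since $\langle h\rangle=1-s$ at $\lambda=0$, there is exactly one $\lambda=\lambda(s)\ge0$ with $\langle h\rangle=1$. It satisfies $\lambda Y=s$, so

$$
s\le\lambda(s)\le2s. \tag{10}
$$

By the implicit function theorem, $\lambda(s)$ is analytic on $[0,1)$, including at $s=0$, where $\lambda'(0)=2$.

Let $(h_s,M(s))$ be the resulting pair. For $s>0$, (8) shows that $h_s$ decreases strictly on $[0,L]$ to $h_s(L)=1-s$. By (9), $M(0)=M_c$ and

$$
h_s=1-s+2s\cos^2\tfrac{kx}2+O(s^2)=1+s\cos kx+O(s^2) \tag{11}
$$

in every $C^n$ norm. Define $h_{-s}=h_s(\cdot+L)$ and $M(-s)=M(s)$. Then (11) holds for both signs of $s$. This proves (a). The two halves join in a $C^1$ curve by (11) and the identity $M'(0)=0$, proved in the next section.

For (b), shift by $L$ if necessary, so that the profile is nonincreasing on $[0,L]$. By Section 2 it is determined by an admissible triple with $0<a<1$ and $a+\lambda Y=1$. By the Lemma, this is the triple of $h_{1-a}$. $\blacksquare$

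## 4. The pitchfork: proof of (c)

Let $h$ be a nonconstant profile of mean 1, with $(h,M)$ so close to $(1,M_c)$ that $Mq(h)-g<4k^2$ everywhere. Suppose $h'$ has a zero in $(0,L)$. Then $h'$ vanishes at both ends of an interval $I$ of length at most $L/2$. Wirtinger's inequality and (2) give

$$
4k^2\int_I(h')^2\le\int_I(h'')^2=\int_I\bigl(Mq(h)-g\bigr)(h')^2<4k^2\int_I(h')^2,
$$

which is impossible. So $h$ is monotone on $[0,L]$, and it lies on the curve by (b).

It remains to expand $M(s)$ for $s\downarrow0$. Put $v=h_s-1$, $\mu=M(s)/4$ and $\mu_0=g+k^2$, so that $\mu=\mu_0+O(s)$. Since $4q(1+v)=1-2v+\frac{11}4v^2+O(v^3)$, equation (3) reads

$$
v''+(\mu-g)v-\mu v^2+\tfrac{11}{12}\mu v^3=\text{const}+O(s^4).
$$

Let $\alpha$ and $\beta$ be the Fourier coefficients of $\cos kx$ and $\cos2kx$ in $v$. By (11), $\alpha=s+O(s^2)$ and $v-\alpha\cos kx=O(s^2)$. The $\cos 2kx$ and $\cos kx$ components of the equation are therefore

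$$
(\mu-g-4k^2)\beta-\tfrac12\mu\alpha^2=O(s^3),\qquad
(\mu-\mu_0)\alpha-\mu\alpha\beta+\tfrac{11}{16}\mu\alpha^3=O(s^4).
$$

The first gives $\beta=-\mu_0s^2/(6k^2)+O(s^3)$. The second then gives

$$
M(s)-M_c=-4\mu_0\Bigl(\frac{\mu_0}{6k^2}+\frac{11}{16}\Bigr)s^2+O(s^3)
=-\frac{(g+k^2)(8g+41k^2)}{12k^2}\,s^2+O(s^3). \qquad\blacksquare
$$

## 5. Bounds and rupture

### Proof of (d)

Let $0\le s<1$, $a=1-s$ and $\lambda=\lambda(s)$. By (10), $1\le a+\lambda\le2$, so

$$
t\le a+\lambda t\le2\qquad(0\le t\le1). \tag{12}
$$

Since $q$ is decreasing, $D$ is nonincreasing in $y$, and $R$ is nondecreasing on $[0,\pi]$. By (8), $\theta$ is convex on $[0,L]$. It therefore lies below its chord: $\theta(x)\le kx$. Together with (12) and symmetry, this gives

$$
\cos^2\tfrac{kx}2\le y(x)\le h_s(x)\le2 .
$$

It also gives $0<R(0)=\theta'(0)^2\le k^2$, that is,

$$
g<M(s)D(1)\le g+k^2,\qquad\text{where}\quad D(1)=2\int_0^1t\,q(a+\lambda t)\,dt. \tag{13}
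$$

By (12), $\frac1{18}=q(2)\le D(1)\le2\int_0^1tq(t)\,dt=1$. The bounds on $M(s)$ follow.

Finally, put $\Lambda(x)=1+|\log\cos^2\frac{kx}2|$. This function lies in $L^p_{\rm per}$ for every $p<\infty$. The bounds on $h_s$ give $|\omega(h_s)|\le C\Lambda$, and then (3) gives $|h_s''|\le C\Lambda$ with a larger $C$. $\blacksquare$

This completes the proof of [1, Theorem 1.2].

### Proof of (e)

Let $s_n\to1$. By (d) and the Arzelà–Ascoli theorem, a subsequence of $(h_{s_n},M(s_n))$ converges in $C^1\times\mathbb R$ to a pair $(h_\infty,M_\infty)$ with $M_\infty\ge g$. The function $h_\infty$ is even and periodic, has mean 1, and is nonincreasing on $[0,L]$. It satisfies $h_\infty(L)=0$ and $h_\infty\ge\cos^2\frac{kx}2$. So its zeros are exactly the odd multiples of $L$.

By dominated convergence, with majorant $C\Lambda$, the right side of (3) converges in $L^p_{\rm per}$ for every $p<\infty$. Thus the subsequence converges in $W^{2,p}_{\rm per}$, and $h_\infty$ solves (3) almost everywhere. Where it is positive, $h_\infty$ is therefore smooth and solves (2), so its flux vanishes. Equation (3) also shows that $h_\infty''\to+\infty$ at the zeros.

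Section 2 now applies to $h_\infty$. It is strictly decreasing on $[0,L]$ and is determined by an admissible triple $(0,\lambda,M_\infty)$ with $\lambda Y=1$. By the Lemma there is only one such triple. All subsequential limits coincide, so the whole curve converges.

Lastly, (10) and monotone convergence give

$$
D(1)\ge2\int_0^1t\,q(1-s+2t)\,dt\ \longrightarrow\ \int_0^1\frac{dt}{(1+2t)^2}=\frac13\qquad(s\to1).
$$

Hence $M_\infty\le3(g+k^2)$ by (13). $\blacksquare$

By (2) and the $C^1$ convergence, $h_s'''$ also converges locally uniformly on $\{h_\infty>0\}$, and $h_s^3h_s'''$ converges uniformly on $\mathbb R$. This recovers the further convergence statements of [1, Section 5].

## 6. Two complements

Neither of these is needed for the Theorem.

**Short waves stay above $4g$.** By (12), $q(a+\lambda t)\le1/t$. The computation (6) remains valid for $f(y)=y\log y$ and gives $D(y)\le-2\log y/(1-y)$. Substituting $t=\tan\frac\theta2$, we obtain

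$$
\frac1\pi\int_0^\pi D(\cos^2\tfrac\theta2)\,d\theta\le\frac4\pi\int_0^\infty\frac{\log(1+t^2)}{t^2}\,dt=4.
$$

Jensen's inequality applied to (7) gives $k^2\le\frac1\pi\int_0^\pi R\,d\theta\le4M(s)-g$. So the whole curve lies in $\{M>4g\}$ when $k^2>15g$.

**Instability.** The remaining theorem in the introduction of [1], Theorem 1.6, states that $h_s$ is spectrally unstable in $L^2(\mathbb R)$ for small $|s|$. This holds for every $s$, because of the instability to longer-period perturbations found by Laugesen and Pugh [7]. We include a proof for completeness.

The linearisation of (1) at $h=h_s$ is

$$
\mathcal L=-BA,\qquad A=-\partial_x^2+g-Mq(h),\qquad B=-\partial_xh^3\partial_x .
$$

For $s=0$ its symbol $\xi^2(k^2-\xi^2)$ takes positive values, so let $s\ne0$. Work with $H^1_{\rm loc}$ functions satisfying $u(x+2L)=-u(x)$, and with the inner product of $L^2(0,2L)$. With these boundary conditions $B$ is positive and invertible.

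Let $Q$ be the quadratic form of $A$. By (2), $Q$ vanishes on the antiperiodic extension of $h'|_{[0,2L]}$. This extension has a corner, since $h''(0)\neq0$, whereas any minimiser of $Q$ would be smooth. So $Q$ takes negative values.

On the set $(B^{-1}u,u)=1$, the Cauchy–Schwarz inequality gives $\|u\|^2\le C\|u'\|$. Hence $Q(u)\ge\|u'\|^2-C'\|u'\|$ there, and $Q$ attains a minimum $-\nu<0$ on this set. A minimiser solves $Au=-\nu B^{-1}u$. It is therefore smooth and $4L$-periodic, and $\mathcal Lu=\nu u$. For $0\ne\chi\in C_c^\infty(\mathbb R)$, the functions $u_n=\chi(\cdot/n)u$ satisfy

$$
\|(\mathcal L-\nu)u_n\|_{L^2(\mathbb R)}=O(1/n)\,\|u_n\|_{L^2(\mathbb R)}.
$$

Thus $\nu>0$ belongs to the $L^2(\mathbb R)$ spectrum of $\mathcal L$.
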